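\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sp}{S\!p}
\newcommand{\Spin}{S\!pin}
\newcommand{\SU}{S\!U}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Pone}{\mathcal{P}^{1}}
\newcommand{\qqed}{\hfill\Box}

\title{Homotopy nilpotency classes of the classical Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $p$-local homotopy nilpotency class of $\SU(n)$ stays
bounded as $n$ and the odd prime $p$ vary. The threshold is $n\sim p^{2}$.
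The integral class is at least $(2-o(1))n$, and there are parallel results for
the symplectic and spinor groups. As an application, the nilpotency class of
the self homotopy group of a compact simple Lie group tends to infinity with
the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected topological group. For a finite complex $X$ the group
$[X,G]$ is nilpotent, but the usual bound on its class depends on $X$.
Berstein and Ganea~\cite{BG} introduced an invariant of $G$ alone. The
\emph{homotopy nilpotency class} $\nil(G)$ is the least $k$ for which the
iterated commutator
\[G^{k+1}\longrightarrow G,\qquad
  (g_{0},\ldots,g_{k})\mapsto[g_{0},[g_{1},\ldots,[g_{k-1},g_{k}]\ldots]]\]
is null homotopic. Equivalently, it is the supremum of the nilpotency classes
of the groups $[X,G]$. Write $\nil_{p}(G)$ for the class of the localization of
$G$ at a prime $p$, so that $\nil_{p}(G)\leq\nil(G)$.

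Porter~\cite{Porter} showed that $\nil(\SU(2))=3$. Hopkins~\cite{Hopkins}
deduced from the nilpotence theorem that a finite loop space with torsion free
homology, such as $\SU(n)$ or $\Sp(n)$, has finite class. Rao~\cite{Rao} proved
the converse for compact Lie groups, one prime at a time. Hopkins' argument
gives no estimate of the class, and the known $p$-local values mostly concern
groups that decompose into very simple factors. McGibbon~\cite{McGibbon} found
the groups of class one. Kaji and Kishimoto~\cite{KK} treated the $p$-regular
groups, Kishimoto~\cite{Kishimoto} treated $\SU(n)$ at quasi-regular primes
$p>n/2$, and Theriault~\cite{Theriault} treated the quasi-$p$-regular
exceptional groups, the last two for $p\geq 7$. The classes found in these
papers do not exceed $3$.

This leaves the problem of how $\nil_{p}(\SU(n))$ depends on $n$ and $p$, and in
particular whether it is bounded. We know of no earlier lower bound that grows
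with $n$, and of no explicit upper bound valid beyond the quasi-regular range.

In this paper the boundedness problem is solved at all odd primes. On a set of
pairs $(n,p)$ with $p$ odd, the numbers $\nil_{p}(\SU(n))$ are bounded if and
only if there is an $\epsilon>0$ such that all but finitely many of the pairs
satisfy $n\leq(1-\epsilon)p^{2}$. This is Theorem~\ref{thm:threshold}. It rests
on the explicit estimates of Theorem~\ref{thm:bounds}, which include
\[\begin{array}{ll}
   \nil_{p}(\SU(n))\leq 3 & \mbox{if $p\geq 5$ and $n\leq p(p-1)/3$,} \\[2pt]
   \nil_{p}(\SU(n))>2(p-1)^{2} & \mbox{if $p\geq 3$ and $n\geq(p-1)^{2}$.}
  \end{array}\]
It follows that $\nil(\SU(n))\geq(2-o(1))n$. The same results hold for $\Sp(n)$
and $\Spin(2n+1)$ when $p\geq 5$, with $2n$ in place of $n$. At the prime $2$
we show that the classes of the groups $\SU(n)$ are unbounded.

The method comes from the work of Kaji, Ohsita and Theriault~\cite{KOT} on
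loop spaces of symmetric spaces. They study a map of Lie groups through its
restriction to small complexes that generate the homology, and they rebuild the
groups from those complexes by the constructions of James~\cite{J} and of Cohen
and Neisendorfer~\cite{CN}. We treat the conjugation action of $U(n)$ in the
same way, using the generating complex $A=\Sigma\CP^{n-1}_{+}$. Both the upper
and the lower bounds are reduced to smash powers of stable maps from such
complexes to $S^{0}$. The threshold $n\sim p^{2}$ turns out to be the point at
which the Cohen--Neisendorfer construction ceases to apply. The lower bounds
need two further tools, the fibrewise fixed point index~\cite{Dold} and the
Hopkins--Miller calculation of higher real $K$-theory~\cite{Nave}.

Section~\ref{sec:reduction} carries out the passage to the generating complex,
and Section~\ref{sec:stable} contains the stable calculations. Upper bounds are
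proved in Section~\ref{sec:low} and lower bounds in Section~\ref{sec:trace}.
They are combined, group by group, in Section~\ref{sec:cases}.
Section~\ref{sec:scope} records what the methods leave undecided.
Section~\ref{sec:self} applies them to a conjecture of \=Oshima on self homotopy
groups.

\section{A reduction method}
\label{sec:reduction}

Let $P=\CP^{n-1}$ and $A=A_{n}=S^{1}\wedge P_{+}$. The reflection map
$\rho\colon A\to U(n)$ sends $(z,\ell)$ to the transformation which is
multiplication by $z$ on the line $\ell$ and the identity on $\ell^{\perp}$.
For $h\in U(n)$ it satisfies
\begin{equation}
  \label{equivariant}
  h\rho(z,\ell)h^{-1}=\rho(z,h\ell).
\end{equation}
There is a splitting $A\simeq S^{1}\vee\Sigma P$ for which the restriction of
$\rho$ to $\Sigma P$ lifts to a map $j\colon\Sigma P\to\SU(n)$. This map includes
a set of exterior generators in homology. At an odd prime $p$ the space
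$\Sigma P$ is a wedge of $p-1$ summands, which sort its cells by dimension
modulo $2(p-1)$; see~\cite{MNT}.

If $n\leq(p-1)(p-2)+1$ then each summand has fewer than $p-1$ cells, so the
construction of~\cite{CN} applies to it. The proof of~\cite[Theorem 2.4]{KOT}
gives a homotopy equivalence from the product of the resulting $H$-spaces to
$\SU(n)$, and this equivalence factors through the multiplicative extension
of~$j$. We use the result in the following form.

\begin{Thm}[\cite{CN,KOT}]
   \label{retract}
   Let $p$ be odd and $n\leq(p-1)(p-2)+1$. Then the $H$-map
   $\bar{j}\colon\Omega\Sigma(\Sigma P)\to\SU(n)$ extending $j$ has a $p$-local
   right homotopy inverse.~$\qqed$
\end{Thm}

Reductions of the next kind also appear in~\cite{KK,Theriault}.

\begin{Prop}
   \label{reduction}
   Let $p$ be odd and $n\leq(p-1)(p-2)+1$. If the $k$-fold Samelson product
   $\langle\rho,\langle\rho,\ldots,\langle\rho,\rho\rangle\ldots\rangle\rangle
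    \colon A^{\wedge k}\to U(n)$
   is $p$-locally null homotopic, then $\nil_{p}(\SU(n))<k$.
\end{Prop}

\begin{proof}
Localize at $p$. Since $\SU(n)$ is a retract of $U(n)$, the $k$-fold Samelson
product of $j$ is null homotopic. The right inverse in Theorem~\ref{retract}
factors through a finite stage $J_{m}(\Sigma P)$ of the James construction. So
it is enough to show that the $k$-fold commutator vanishes on
$J_{m}(\Sigma P)^{k}$.

The quotient map $(\Sigma P)^{m}\to J_{m}(\Sigma P)$ has a right homotopy inverse
after one suspension~\cite{J}, and hence so does a product of copies of it.
Therefore
\[[J_{m}(\Sigma P)^{k},\SU(n)]\longrightarrow[(\Sigma P)^{mk},\SU(n)]\]
is injective. The image of our commutator is a $k$-fold commutator in the
subgroup generated by the maps $j\circ\mathrm{pr}_{i}$. Any $k$-fold commutator
of these generators factors through the Samelson product, so it is trivial.
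Such commutators normally generate the $k$th term of the lower central series
of the subgroup, and the result follows.
\end{proof}

In the other direction, the generating complex is a stable retract of the
group for every $n$.

\begin{Thm}[\cite{James,Miller}]
   \label{stablesplit}
   For $0\leq m<n$, the map $\Sigma(\CP^{n-1}/\CP^{m-1})\to U(n)/U(m)$ induced
   by $\rho$ has a stable left homotopy inverse. For $m=0$ this map is $\rho$
   itself.~$\qqed$
\end{Thm}

Write $\{\ ,\ \}$ for stable homotopy classes, and let
$\pi^{0}(X)=\{X_{+},S^{0}\}$ be the stable cohomotopy ring of a finite
complex~$X$. A map $h\colon X\to U(n)$ gives a family of self-maps of
$S^{2n}=\C^{n}\cup\{\infty\}$, and so a unit $J(h)\in\pi^{0}(X)$. We have
$J(hh')=J(h)J(h')$. Products of reduced classes vanish on a suspension, so there
$h\mapsto J(h)-1$ is additive. On a sphere it is the complex $J$-homomorphism.
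Define the stable map
\[t_{n}=J(\rho)-1\colon A_{n}\longrightarrow S^{0}.\]
Observe that $t_{n+1}$ restricts to $t_{n}$.

\section{Smash powers of the map $t_{n}$}
\label{sec:stable}

Throughout this section we work with $p$-local spectra. The prime $p$ is odd,
except in Proposition~\ref{segal}. Put $q=2(p-1)$ and $d=pq-2$.

\begin{Lem}[Toda~\cite{Toda}]
   \label{toda}
   The only nonzero stable stem in an even degree $s$ with $0<s<2d$ is
   $\pi_{d}(S^{0})=\Z/p\{\beta_{1}\}$, and $\alpha_{1}\beta_{1}\neq 0$. Unstably,
   $\pi_{2m+1+s}(S^{2m+1})$ is $p$-locally zero if $s$ is even and
   $0<s<\min(d,(m+1)q-2)$.~$\qqed$
\end{Lem}

For $0\leq i\leq p-1$, let $C_{i}$ be the $iq$-skeleton of the Brown--Peterson
spectrum $BP$. It has one cell in each of the dimensions $0,q,\ldots,iq$, and its
mod-$p$ homology has basis $1,\xi_{1},\ldots,\xi_{1}^{i}$. Define $Y_{i}$ and
$f_{i}$ by the cofibration
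\[Y_{i}\stackrel{f_{i}}{\longrightarrow}S^{0}\longrightarrow C_{i}.\]

\begin{Lem}
   \label{skeleta}
   Let $1\leq i\leq p-1$.
   \begin{itemize}
      \item[(a)] $C_{i}$ is the summand of $C_{1}^{\wedge i}$ split off by the
         symmetrizing idempotent. If $i+e\leq p-1$, the inclusion
         $S^{0}\to C_{i}\wedge C_{e}$ factors through $C_{i+e}$.
      \item[(b)] If a finite spectrum $Z$ has only odd dimensional cells and
         $\dim Z\leq(i+1)q-3$, then every map $Z\to S^{0}$ factors through $f_{i}$.
      \item[(c)] If $m\geq p-1$ then $\beta_{1}$ maps to zero in
         $\pi_{d}(C_{1}^{\wedge m})$.
      \item[(d)] If $n\geq i(p-1)$ then $f_{i}$ factors through $t_{n}$.
   \end{itemize}
\end{Lem}

\begin{proof}
The symmetrizing idempotent exists because $i!$ is a unit. The multiplication
of $BP$ gives a map $C_{1}^{\wedge i}\to C_{i}$. On the symmetric summand it is a
homology isomorphism, since the coefficients $\binom{i}{a}$ are units. The
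composite $C_{i+e}\to C_{1}^{\wedge(i+e)}\to C_{i}\wedge C_{e}$ completes part~(a).

We have $\pi_{s}(C_{i})\cong\pi_{s}(BP)$ for $s\leq(i+1)q-2$, and $\pi_{s}(BP)=0$
unless $q$ divides $s$. Hence $\{Z,C_{i}\}=0$, proving~(b). Also
$\pi_{d}(C_{p-1})=0$, which together with~(a) proves~(c).

For~(d) we may take $n=i(p-1)$. Let $Y$ be the wedge summand of $\Sigma P$ with
cells in dimensions $aq-1$ for $1\leq a\leq i$, and let $C$ be the cofibre of
$t_{n}|_{Y}$. The bottom cell of $Y$ generates $\pi_{q-1}(U(n))$ at $p$, so
$t_{n}$ is a unit multiple of $\alpha_{1}$ on it. If $x$ generates $H^{2}(P)$ then
\[\Pone(x^{a(p-1)-1})=-(a+1)x^{(a+1)(p-1)-1},\]
and $a+1$ is a unit for $1\leq a<i$. So $H^{\ast}(C;\F_{p})$ is generated under
$\Pone$ by its bottom class. As $C$ has even cells, the unit of $BP$ extends to a
map $C\to C_{i}$. This map is onto in cohomology, so it is an equivalence. Thus
$t_{n}|_{Y}$ may be identified with $f_{i}$.
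\end{proof}

We first find smash powers of $f_{i}$ that vanish.

\begin{Prop}
   \label{vanish}
   Let $1\leq i\leq p-2$ and $e=p-1-i$. If $2ke\geq p-1$ then
   $f_{i}^{\wedge 2k}$ is null homotopic.
\end{Prop}

\begin{proof}
The cells of $Y_{i}\wedge Y_{i}$ have dimensions $aq-2$ with $2\leq a\leq 2i$,
and these are less than $2d$. If $2i<p$ then $f_{i}\wedge f_{i}$ is null by
Lemma~\ref{toda}. So assume that $b=2i-p$ is positive, and note that $i-1=b+e$.
By Lemma~\ref{toda} and the Atiyah--Hirzebruch spectral sequence,
$\{Y_{i}\wedge Y_{i},S^{0}\}$ is a subquotient of
$H^{d}(Y_{i}\wedge Y_{i};\Z/p\{\beta_{1}\})$. The first differential leaving this
group is $\Pone$ followed by multiplication by $\alpha_{1}$. Hence the permanent
cycles lie in the kernel of $\Pone$.

Identify $H^{\ast}(C_{1}^{\wedge i};\F_{p})$ with the vector space
$\F_{p}[x_{1},\ldots,x_{i}]/(x_{1}^{2},\ldots,x_{i}^{2})$, on which $\Pone$ is
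multiplication by $x_{1}+\cdots+x_{i}$. All square free monomials of degree $a$
restrict to the same generator $c_{a}$ on the symmetric summand $C_{i}$. Thus
$H^{\ast}(Y_{i};\F_{p})$ has basis $c_{1},\ldots,c_{i}$, with
$\Pone c_{a}=(i-a)c_{a+1}$. A class
$\sum_{a=p-i}^{i}\lambda_{a}c_{a}\otimes c_{p-a}$ in the kernel of $\Pone$ satisfies
\[(i-a)\lambda_{a}+(i-p+a+1)\lambda_{a+1}=0\qquad(p-i\leq a<i).\]
It is determined by $\lambda_{i}$, so the kernel has dimension at most one in
degree~$d$.

We now realize this kernel by a map. Pinching the last factor to its top cell
gives $C_{i}\to C_{1}^{\wedge i}\to\Sigma^{q}C_{1}^{\wedge(i-1)}$. This is null on
the bottom cell, so it induces $Y_{i}\to\Sigma^{q-1}C_{1}^{\wedge(i-1)}$. Let
$\omega\colon C_{1}\wedge C_{1}\to S^{q}$ be the projection to the antisymmetric
summand. Define
\[\pi\colon Y_{i}\wedge Y_{i}\longrightarrow
   \Sigma^{2q-2}C_{1}^{\wedge(i-1)}\wedge C_{1}^{\wedge(i-1)}\longrightarrow
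   \Sigma^{(b+2)q-2}C_{1}^{\wedge 2e}\longrightarrow S^{d}.\]
Here the second map uses $\omega$ to pair $b$ factors on the left with $b$
factors on the right, and the third is the pinch to the top cell. Up to a unit,
the cohomology class of $\pi$ is
$\sum_{s}(-1)^{s}\binom{b}{s}c_{i-s}\otimes c_{p-i+s}$. It is nonzero, so it
spans the kernel of $\Pone$. Therefore $f_{i}\wedge f_{i}$ is a multiple of
$\beta_{1}\circ\pi$.

It follows that $f_{i}^{\wedge 2k}$ factors through a suspension of the pinch map
$C_{1}^{\wedge 2ke}\to S^{2keq}$ followed by $\beta_{1}$. The dual of $C_{1}$ is
$\Sigma^{-q}C_{1}$, so this composite is dual to $\beta_{1}$ on the bottom cell of
$C_{1}^{\wedge 2ke}$. It is null by Lemma~\ref{skeleta}~(c).
\end{proof}

To show that smaller powers are essential we use higher real $K$-theory. Let
$E$ be Morava $E$-theory for the Honda formal group of height $p-1$ over
$\F=\F_{p^{p-1}}$. Let $\Gamma\cong\Z/p\rtimes\Z/(p-1)^{2}$ be a maximal finite
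subgroup of the automorphism group of this formal group, and let $R=E^{h\Gamma}$.

\begin{Thm}[Hopkins--Miller, see~\cite{Nave}]
   \label{HM}
   $R$ is a ring spectrum. For finite $Z$ there is a convergent spectral sequence
   $H^{s}(\Gamma;E_{t}Z)\Rightarrow\pi_{t-s}(R\wedge Z)$. For $Z=S^{0}$ its
   $E_{2}$-term agrees in positive filtration with
   $\F[\alpha,\beta,\Delta^{\pm 1}]/(\alpha^{2})$. Here $\alpha$ and $\beta$ detect
   the images of $\alpha_{1}$ and $\beta_{1}$, and $\Delta$ has filtration zero and
   degree $p(p-1)q$. Up to units, the differentials are generated by
   \[d_{2p-1}(\Delta)=\alpha\beta^{p-1},\qquad
     d_{2(p-1)^{2}+1}(\alpha\Delta^{p-1})=\beta^{(p-1)^{2}+1}.\]
   $\qqed$
\end{Thm}

Write $\beta\in\pi_{d}(R)$ for the image of $\beta_{1}$. By the theorem,
$\beta^{k}\neq 0$ for $k\leq(p-1)^{2}$. The surviving classes of odd degree have
the form $\alpha\beta^{s}\Delta^{r}$ with $s\leq p-2$. So if $m$ is odd and
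$\pi_{m}(R)\neq 0$ then
\begin{equation}
  \label{odddegrees}
  m\equiv q-1-2s\pmod{pq}\qquad\mbox{for some $0\leq s\leq p-2$.}
\end{equation}
The next lemma is standard; compare~\cite{Chatham}.

\begin{Lem}
   \label{free}
   If $Z$ is finite with only even cells, then
   $\pi_{\ast}(R\wedge C_{p-1}\wedge Z)$ is torsion free and concentrated in even
   degrees.
\end{Lem}

\begin{proof}
The comodule $BP_{\ast}(C_{p-1})\subset BP_{\ast}BP$ has basis
$1,\mathsf{t},\ldots,\mathsf{t}^{p-1}$, where $\mathsf{t}$ is the first polynomial
generator of $BP_{\ast}BP$, which is primitive. Let $\zeta\in\Gamma$ have order
$p$. Then $\zeta-1$ has valuation $1/(p-1)$, so it is a uniformizer of the
endomorphism ring of the formal group. This says that $\mathsf{t}(\zeta)$ is a
unit modulo the maximal ideal $\mathfrak{m}$ of $E_{0}$. So $\zeta$ acts on
$E_{\ast}(C_{p-1})/\mathfrak{m}$ as a nontrivial translation acts on polynomials
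of degree less than $p$. This is the regular representation of
$\langle\zeta\rangle$.

By the K\"unneth isomorphism, $E_{t}(C_{p-1}\wedge Z)/\mathfrak{m}$ is free over
$\F[\langle\zeta\rangle]$. Lift a basis of it. By Nakayama's lemma the translates
of the lifts under $\langle\zeta\rangle$ form an $E_{0}$-basis of the free module
$E_{t}(C_{p-1}\wedge Z)$, which is therefore an induced
$\langle\zeta\rangle$-module. Since $\langle\zeta\rangle$ is a Sylow $p$-subgroup
of $\Gamma$, the higher cohomology of $\Gamma$ vanishes. Thus
$\pi_{\ast}(R\wedge C_{p-1}\wedge Z)$ embeds in $E_{\ast}(C_{p-1}\wedge Z)$.
\end{proof}

The following argument is suggested by the known appearance of $\beta_{1}$ in the
double circle transfer; see~\cite{Knapp}.

\begin{Prop}
   \label{essential}
   Let $1\leq i\leq p-1$ and $e=p-1-i$. If $1\leq k\leq(p-1)(p-1-2ke)$ then
   $f_{i}^{\wedge 2k}$ is essential.
\end{Prop}

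\begin{proof}
Write $f=f_{p-1}$, $Y=Y_{p-1}$ and $C=C_{p-1}$. The class $\beta$ is torsion, so by
Lemma~\ref{free} it maps to zero in $\pi_{d}(R\wedge C)$ and lifts to
$\pi_{d}(R\wedge Y)$. Since $Y$ has odd cells and $d$ is even, the same lemma gives
$\pi_{d}(R\wedge Y\wedge C)=0$. So $\beta$ lifts further, through $f\wedge f$, to
$\pi_{d}(R\wedge Y\wedge Y)$. Taking products, $\beta^{k}$ lifts through
$f^{\wedge 2k}$.

By Lemma~\ref{skeleta}~(a), the composite of $f$ with $S^{0}\to C_{i}\wedge C_{e}$
is null. Hence the composite of $f$ with $S^{0}\to C_{e}$ factors through
$f_{i}\wedge 1\colon Y_{i}\wedge C_{e}\to C_{e}$. If $f_{i}^{\wedge 2k}$ were null,
then $\beta^{k}$ would map to zero in $\pi_{kd}(R\wedge C_{e}^{\wedge 2k})$.

Now $\beta^{k}\neq 0$, and the cells of $C_{e}^{\wedge 2k}/S^{0}$ have dimensions
$aq$ with $1\leq a\leq 2ke$. So $\pi_{kd+1-aq}(R)$ would be nonzero for one of
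these $a$. By~(\ref{odddegrees}), the integer
\[w=k-s-1+(a+1)(p-1)\]
would be divisible by $p(p-1)$ for some $0\leq s\leq p-2$. This is impossible,
because
\[0<w\leq(p-1)(p-1-2ke)-1+(2ke+1)(p-1)=p(p-1)-1.\qedhere\]
\end{proof}

Finally, we fix the prime and let $n$ grow.

\begin{Prop}
   \label{segal}
   For any prime $p$ and any $k\geq 1$, the map $t_{n}^{\wedge k}$ is $p$-locally
   essential for all sufficiently large $n$.
\end{Prop}

\begin{proof}
Let $\Z/p$ act on $\C$ by roots of unity. Scalar multiplication by $z\in S^{1}$ is
a loop of equivariant self-maps of $\C\cup\{\infty\}$. It defines an element
$\theta$ of the equivariant stable stem $\pi_{1}^{\Z/p}$. The Borel construction
takes $\theta$ to the pullback of the maps $t_{n}$ along $B\Z/p\to\CP^{\infty}$.

The loop is constant on fixed points. So in tom Dieck's splitting~\cite{tD},
$\theta$ lies in the summand $\pi_{1}^{s}(B\Z/p_{+})=\pi_{1}^{s}\oplus H_{1}(B\Z/p)$.
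We claim that its second component is nonzero. Otherwise $\theta$ is the transfer
of a multiple of $\eta$ from the trivial subgroup. For $p=2$ its underlying class
would then be a multiple of $2\eta=0$, whereas it is $\eta$. For odd $p$ it would
be $p$-locally zero. But in the cofibre of $t_{n}$, the operation $\Pone$ takes
the bottom class to a unit multiple of $\Sigma^{2}x^{p-2}$, and $x^{p-2}$ is nonzero
on $B\Z/p$. This proves the claim.

Let $V=(\Z/p)^{k}$. The $k$-fold external power of $\theta$ lies in the summand
$\pi_{k}^{s}(BV_{+})$ of $\pi_{k}^{V}$, and it has nonzero Hurewicz image in
$H_{k}(BV;\F_{p})$. The Segal conjecture~\cite{AGM,Carlsson} identifies the
$p$-completion of $\pi_{k}^{V}$ with the inverse limit, over the finite skeleta $B$
of $BV$, of the $p$-completions of $\{\Sigma^{k}B_{+},S^{0}\}$. So the pullback of
$t_{n}^{\wedge k}$ to some skeleton is $p$-locally essential, for all large $n$.
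\end{proof}

\section{The low rank case}
\label{sec:low}

In this section everything is localized at an odd prime $p$. We lift Samelson
products to a Stiefel manifold, where they become stable.

Let $W=U(2n)/U(n)$ and $T=\CP^{2n-1}/\CP^{n-1}$. The subgroup $U(n)$ acts on both
spaces and fixes their base points. By~(\ref{equivariant}) the inclusion
$\Sigma T\to W$ is equivariant. The remaining cells of $W$ have dimension at
least $4n+4$.

Let $X$ be a finite complex and let $Z$ be a suspension. The group $[X,U(n)]$ acts
on the abelian group $[X_{+}\wedge Z,U(n)]$ by conjugation. The latter is a
subgroup of $[X\times Z,U(n)]$, in which
\begin{equation}
  \label{commutator}
  [h_{1},[h_{2},\ldots,[h_{k},g]\ldots]]=(h_{1}-1)\cdots(h_{k}-1)\cdot g
\end{equation}
for $h_{i}\in[X,U(n)]$ and $g\in[X_{+}\wedge Z,U(n)]$. The group $[X,U(n)]$ also
acts on $[X_{+}\wedge\Sigma Z,W]$, and the connecting homomorphism
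\[\delta\colon[X_{+}\wedge\Sigma Z,W]\longrightarrow[X_{+}\wedge Z,U(n)]\]
commutes with these actions. The commutator map of $U(n)$ is null homotopic in
$U(2n)$, since the two block inclusions are homotopic and commute. So every
Samelson product in $U(n)$ is in the image of $\delta$.

\begin{Prop}
   \label{three}
   If $p\geq 5$ and $3n\leq p(p-1)$ then $\nil_{p}(\SU(n))\leq 3$.
\end{Prop}

\begin{proof}
The space $W$ is built by fibrations from spheres $S^{2m+1}$ with $m\geq n$, so its
even homotopy groups are finite. We have $6n-4<\min(d,(n+1)q-2)$. By
Lemma~\ref{toda}, the odd homotopy groups of these spheres are torsion free up to
degree $8n-3$. The same follows for $W$, by induction over the fibrations. An
induction over cells now shows that $[\Sigma A^{\wedge 4},W]$ is torsion free, as
$\Sigma A^{\wedge 4}$ has odd cells and dimension $8n-3$. On the other hand,
$[\Sigma A^{\wedge 3},W]$ is finite, as $\Sigma A^{\wedge 3}$ has even cells.

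Write the threefold Samelson product of $\rho$ as $\delta y$ with
$y\in[\Sigma A^{\wedge 3},W]$. The fourfold product is $\delta((\rho-1)\cdot y)$.
The class $(\rho-1)\cdot y$ has finite order and lies in the subgroup
$[\Sigma A^{\wedge 4},W]$ of $[A_{+}\wedge\Sigma A^{\wedge 3},W]$. So it is zero,
and Proposition~\ref{reduction} applies.
\end{proof}

\begin{Lem}
   \label{stablerange}
   A stably trivial map to $W$ from a complex of dimension at most $2pn$ is null
   homotopic.
\end{Lem}

\begin{proof}
Let $r\colon W\to\Omega^{\infty}\Sigma^{\infty}\Sigma T$ be adjoint to the stable
retraction of Theorem~\ref{stablesplit}. The exterior generators of
$H^{\ast}(W;\F_{p})$ restrict to a basis of $\widetilde{H}^{\ast}(\Sigma T;\F_{p})$.
So $r^{\ast}$ is onto the indecomposables, and hence it is onto. The homology of
$\Omega^{\infty}\Sigma^{\infty}\Sigma T$ agrees with the exterior algebra on
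$\widetilde{H}_{\ast}(\Sigma T;\F_{p})$ below the first Dyer--Lashof operation, which
has degree $2p(n+1)-2$. Counting dimensions, $r^{\ast}$ is an isomorphism below
that degree. Thus $r$ is at least $(2pn+1)$-connected. A stably trivial map becomes
null after composing with $r$, so the lemma follows.
\end{proof}

\begin{Prop}
   \label{upper}
   Let $L\geq 3$ be an integer with $L^{2}\leq p$, and let $e=\lceil p/L\rceil$.
   If $n\leq(p-1)(p-2e)$ then $\nil_{p}(\SU(n))<L^{2}$.
\end{Prop}

\begin{proof}
Write $\langle\rho,\rho\rangle=\delta y$. As $\Sigma A\wedge A$ has dimension
$4n-1$, we may take $y$ to be a map into $\Sigma T$. Let $k=L^{2}-2$, $X=A^{k}$ and
$h_{s}=\rho\circ\mathrm{pr}_{s}$. By Proposition~\ref{reduction}
and~(\ref{commutator}), it is enough to show that
$(h_{1}-1)\cdots(h_{k}-1)\cdot y$ is null in $W$. Its domain has dimension
$L^{2}(2n-1)+1\leq 2pn$. So by Lemma~\ref{stablerange} it is enough to show that
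$(h_{1}-1)\cdots(h_{k}-1)$ is zero in the ring $\{X_{+}\wedge T,T\}$ of families
of stable self-maps of $T$.

The space $T$ is the Thom space of $\C^{n}\otimes H^{\ast}$ over $P$, where $H$ is
the tautological line bundle and $U(n)$ acts on the factor $\C^{n}$. The Thom
diagonal gives a ring homomorphism
\[\pi^{0}(X\times P)\longrightarrow\{X_{+}\wedge T,T\}.\]
It sends $J(h_{s}\otimes H^{\ast})$ to $h_{s}$, where $J$ of a bundle automorphism is
defined by adding the identity of a complementary bundle. Put
$\tau_{s}=J(h_{s}\otimes H^{\ast})-1$. We must show that $\tau_{1}\cdots\tau_{k}=0$.

Each $\tau_{s}$ is pulled back from a map $\tau\colon A\wedge P_{+}\to S^{0}$. Let
$i=p-1-e$ and $a=\min(n,e(p-1))$. The subcomplex $A\wedge\CP^{a-1}_{+}$ has odd
cells and dimension $2n+2a-3\leq(i+1)q-3$. So on this subcomplex $\tau$ factors
through $f_{i}$, by Lemma~\ref{skeleta}~(b). One of $L$ and $L+1$ is even, and
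$Le\geq p$. Hence $f_{i}^{\wedge(L+1)}$ is null by Proposition~\ref{vanish}.
Therefore any product of $L+1$ of the classes $\tau_{s}$ vanishes on
$X\times\CP^{a-1}$.

The skeletal filtration in the second variable is multiplicative, and
$(L-2)a\geq n$. So any product of $(L+1)(L-2)$ of the classes $\tau_{s}$ vanishes
on $X\times P$. Since $(L+1)(L-2)\leq k$, the proof is complete.
\end{proof}

\section{Identifying the trace of conjugation}
\label{sec:trace}

For the lower bounds we recover $J(h)$ from the conjugation action of $h$ on the
generating complex. This is done by taking a trace.

Let $X$ and $F$ be finite complexes, and let $DF_{+}$ be the dual of $F_{+}$.
Evaluation defines a homomorphism
\[\mathrm{tr}\colon\{X_{+}\wedge F_{+},F_{+}\}\cong\{X_{+},DF_{+}\wedge F_{+}\}
    \longrightarrow\pi^{0}(X),\]
which is natural in $X$. The trace of a map $u\colon X\times F\to F$ is its fibrewise
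fixed point index, written $\ind(u)$.

\begin{Thm}[\cite{CJ,Dold,DP}]
   \label{index}
   Let $X$ and $F$ be closed smooth manifolds and let $u\colon X\times F\to F$ be
   smooth.
   \begin{itemize}
      \item[(a)] Suppose that $(x,y)\mapsto(y,u(x,y))$ is transverse to the diagonal.
         The derivative of $y-u(x,y)$ then identifies the normal bundle of
         $\Fix(u)=\{(x,y)\mid u(x,y)=y\}$ with $TF$, and so stably frames the
         projection $\Fix(u)\to X$. Its Pontryagin--Thom class is $\ind(u)$.
      \item[(b)] If $u$ preserves a closed submanifold $F'$, then $\ind(u)$ is the sum
         of its traces on $F'_{+}$ and on $F/F'$.
   \end{itemize}
   $\qqed$
\end{Thm}

For an integer $\lambda$, define a self-map $\tilde{\psi}^{\lambda}$ of $S^{2n-1}$ by
sending each coordinate $re^{i\theta}$ to $re^{i\lambda\theta}$. It has degree
$\lambda^{n}$. It covers a self-map $\psi^{\lambda}$ of $P$ which pulls $H$ back to
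$H^{\lambda}$.

\begin{Lem}
   \label{lefschetz}
   Let $p$ be a prime and $\lambda\not\equiv 1\pmod{p}$. For any $p$-local map
   $h\colon X\to U(n)$, the family $h\circ\psi^{\lambda}$ of self-maps of $P$ satisfies
   \[\ind(h\circ\psi^{\lambda})=\frac{\lambda^{n}J(h)-1}{\lambda-1}
       \qquad\mbox{in $\pi^{0}(X)_{(p)}$.}\]
\end{Lem}

\begin{proof}
By naturality we may assume that $X=U(n)$ and $h$ is the identity. Let
$u=h\circ\psi^{\lambda}$ and $\tilde{u}=h\circ\tilde{\psi}^{\lambda}$. Then
$\tilde{u}$ covers $u$ and
\begin{equation}
  \label{twisted}
  \tilde{u}(x,zv)=z^{\lambda}\tilde{u}(x,v)\qquad(z\in S^{1}).
\end{equation}
Stably $S^{2n-1}_{+}\simeq S^{0}\vee S^{2n-1}$, and $\tilde{u}$ is triangular with
diagonal entries $1$ and $\lambda^{n}J(h)$. Hence $\ind(\tilde{u})=1-\lambda^{n}J(h)$.

Deform $u$ so that it is smooth and transverse. Lifts satisfying~(\ref{twisted})
correspond to unitary isomorphisms $H^{\lambda}\cong u^{\ast}H$, so $\tilde{u}$ can be
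deformed along with $u$ to a smooth lift. If $(x,[v])\in\Fix(u)$ then
$\tilde{u}(x,v)=cv$ for some $c\in S^{1}$, and $zv$ is fixed exactly when
$z^{\lambda-1}c=1$. So $\Fix(\tilde{u})\to\Fix(u)$ is a principal $\Z/m$-covering, where
$m=|\lambda-1|$.

At a fixed point, the derivative of $v-\tilde{u}(x,v)$ is multiplication by
$1-\lambda$ on the line tangent to the circle orbit. Modulo that line it is the
corresponding derivative for $u$. Thus $\tilde{u}$ is transverse, and its framing is
pulled back from that of $u$, with the sign of $1-\lambda$. The transfer of $1$ along
the covering is a class in $\pi^{0}(\Fix(u))$ pulled back from $B\Z/m$. Since $p$ does
not divide $m$, this class is $p$-locally equal to $m$. By Theorem~\ref{index}~(a),
$\ind(\tilde{u})=(1-\lambda)\ind(u)$, and the formula follows.
\end{proof}

Let $g_{\lambda}=\rho\circ(1\wedge\psi^{\lambda}_{+})\in[A,U(n)]$. Under the isomorphism
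$[A,U(n)]\cong K^{0}(P)$ it corresponds to $H^{\lambda}$. We also regard it as a map on
$X_{+}\wedge A$, by projecting to $A$. The stable retraction of
Theorem~\ref{stablesplit} gives a map
\[\Tr\colon[X_{+}\wedge A,U(n)]\longrightarrow\{X_{+}\wedge A,A\}
    \cong\{X_{+}\wedge P_{+},P_{+}\}\stackrel{\mathrm{tr}}{\longrightarrow}\pi^{0}(X).\]
It is a homomorphism, since addition in the domain can be defined using the suspension
coordinate of $A$.

\begin{Prop}
   \label{traceformula}
   Localize at $p$. If $k\geq 1$, $h_{1},\ldots,h_{k}\in[X,U(n)]$ and
   $\lambda\not\equiv 1\pmod{p}$, then
   \[\Tr\bigl([h_{1},[h_{2},\ldots,[h_{k},g_{\lambda}]\ldots]]\bigr)
      =\frac{\lambda^{n}}{\lambda-1}\prod_{s=1}^{k}(J(h_{s})-1).\]
\end{Prop}

\begin{proof}
By~(\ref{equivariant}), $\Tr(h\cdot g_{\lambda})=\ind(h\circ\psi^{\lambda})$ for every
$h$. Expand the right side of~(\ref{commutator}) and apply Lemma~\ref{lefschetz} to each
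term. The constant terms cancel, and $J$ is multiplicative.
\end{proof}

\section{The classical groups, case by case}
\label{sec:cases}

We compare each group $G$ with $U(N)$. Take $N=n$ for $\SU(n)$, and $N=2n$ for $\Sp(n)$,
$\Spin(2n+1)$ and $\Spin(2n+2)$. From now on $A=A_{N}$. In the first three cases $p$ is
odd.

\subsection{The groups $\SU(n)$}
Upper bounds were given in Section~\ref{sec:low}. For lower bounds we claim that
\begin{equation}
  \label{criterion}
  \mbox{if $t_{N}^{\wedge k}$ is $p$-locally essential then $\nil_{p}(G)>k$.}
\end{equation}
Each difference $g_{\lambda}-g_{\mu}$ has null homotopic determinant, so it lifts to
$\SU(N)$. Let $\sigma$ be complex conjugation on $U(N)$. Then
$\sigma g_{\lambda}=-g_{-\lambda}$ and $J(\sigma g)=J(g)$. Hence
$J(g_{1}-g_{-1})-1=2t_{N}$.

Let $X=A^{k}$ and $h_{s}=(g_{1}-g_{-1})\circ\mathrm{pr}_{s}$. The class
$\Theta=\prod_{s}(J(h_{s})-1)$ is the pullback of $2^{k}t_{N}^{\wedge k}$ along the stably
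split quotient $X_{+}\to A^{\wedge k}$, so it is nonzero. By
Proposition~\ref{traceformula}, the commutator
$[h_{1},\ldots,[h_{k},g_{2}-g_{0}]\ldots]$ has trace $2^{N}\Theta\neq 0$. All of its $k+1$
entries lift to $\SU(N)$, which proves~(\ref{criterion}).

\subsection{The groups $\Sp(n)$}
By Harris~\cite{Harris}, the inclusion $\Sp(n)\to\SU(N)$ has a $p$-local left homotopy
inverse. So $[X,\Sp(n)]$ embeds $p$-locally in $[X,\SU(N)]$, and
$\nil_{p}(\Sp(n))\leq\nil_{p}(\SU(N))$.

For the stable groups, the composite of the standard maps $U\to\Sp\to U$ is $1+\sigma$.
The dimension $2N-1$ of $A$ is in the stable range of both $U(N)$ and $\Sp(n)$. Thus
$g+\sigma g$ lifts to $\Sp(n)$ for every $g\in[A,U(N)]$. In particular, the maps $h_{s}$
above and $g_{2}-g_{-2}$ all lift. If $p\geq 5$ then Proposition~\ref{traceformula} applies
with $\lambda=\pm 2$. As $N$ is even, it gives
\[\Tr\bigl([h_{1},\ldots,[h_{k},g_{2}-g_{-2}]\ldots]\bigr)
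   =\Bigl(2^{N}+\frac{2^{N}}{3}\Bigr)\Theta=\frac{2^{N+2}}{3}\,\Theta.\]
So~(\ref{criterion}) holds for $\Sp(n)$ when $p\geq 5$.

\subsection{The spinor groups}
\label{spin}
Friedlander~\cite{Friedlander} showed that $\Spin(2n+1)$ and $\Sp(n)$ are $p$-locally
equivalent as loop spaces, so they have the same class. The inclusion
$\Spin(2n+1)\to\Spin(2n+2)$ has a $p$-local left homotopy inverse~\cite{Harris}. Hence
$\nil_{p}(\Spin(2n+2))\geq\nil_{p}(\Sp(n))$.

\subsection{The prime $2$}
Here we compare two consecutive groups.

\begin{Prop}
   \label{two}
   Fix $k\geq 1$. For every sufficiently large $n$, at least one of $\nil_{2}(\SU(n))$ and
   $\nil_{2}(\SU(n+1))$ exceeds $k$.
\end{Prop}

\begin{proof}
Localize at $2$. Let $h=g_{1}-g_{0}\colon A_{n}\to\SU(n)$. Then $J(h)-1=t_{n}-\eta'$, where
$\eta'$ factors through $\eta\colon S^{1}\to S^{0}$. If $(t_{n}-\eta')^{\wedge k}$ were null
then $t_{n}^{\wedge(k+3)}$ would be null, since $\eta^{4}=0$. For large $n$ this
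contradicts Proposition~\ref{segal}. So with $X=A_{n}^{k}$ and $h_{s}=h\circ\mathrm{pr}_{s}$,
the class $\Theta=\prod_{s}(J(h_{s})-1)$ is nonzero.

The quotient $\CP^{n}/\CP^{n-1}$ is $U(n)$-equivariantly $\C^{n}\cup\{\infty\}$. By
Theorem~\ref{index}~(b) and naturality, the indices of any $h'\colon X\to U(n)$ on $\CP^{n}$
and on $\CP^{n-1}$ differ by $J(h')$. Also $\Tr(h'\cdot g_{0})=1$ in both ranks, by
Lemma~\ref{lefschetz}. Form $[h_{1},\ldots,[h_{k},g_{1}-g_{0}]\ldots]$ twice, taking the
last entry in rank $n$ and in rank $n+1$. The two traces differ by $\Theta$, so one of the
two commutators is nontrivial.
\end{proof}

Collecting the odd primary cases gives the main results.

\begin{Thm}
   \label{thm:bounds}
   Let $G=\SU(N)$ with $p\geq 3$, or let $G=\Sp(n)$ or $\Spin(2n+1)$ with $N=2n$ and
   $p\geq 5$. The following bounds hold, where $L$, $e$ and $k$ are integers:
   \[\renewcommand{\arraystretch}{1.3}
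   \begin{array}{|l|l||l|}
   \hline
   \mbox{Range of $N$} & \mbox{Conditions} & \nil_{p}(G) \\ \hline
   N\leq p(p-1)/3 & p\geq 5 & \leq 3 \\ \hline
   N\leq(p-1)(p-2\lceil p/L\rceil) & 3\leq L\leq\sqrt{p} & <L^{2} \\ \hline
   N\geq(p-1)(p-1-e) & e,k\geq 1,\ 2ke\leq p-2 & >2k \\ \hline
   N\geq(p-1)^{2} & & >2(p-1)^{2} \\ \hline
   \end{array}\]
   Further, for fixed $p$, $\nil_{p}(G)$ tends to infinity with $N$.
\end{Thm}

\begin{proof}
The first two rows follow from Propositions~\ref{three} and~\ref{upper}. The last two follow
from~(\ref{criterion}), Lemma~\ref{skeleta}~(d) and Proposition~\ref{essential}, taking $e=0$
and $k=(p-1)^{2}$ for the fourth. The final statement follows from~(\ref{criterion}) and
Proposition~\ref{segal}.
\end{proof}

\begin{Thm}
   \label{thm:threshold}
   Let $\mathcal{S}$ be a set of pairs $(G,p)$ as in Theorem~\ref{thm:bounds}. The classes
   $\nil_{p}(G)$ are bounded on $\mathcal{S}$ if and only if there is an $\epsilon>0$ such that
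   $N\leq(1-\epsilon)p^{2}$ for all but finitely many pairs in $\mathcal{S}$.
\end{Thm}

\begin{proof}
Given $\epsilon$, choose $L\geq 3$ with $2/L<\epsilon$. For large $p$, the second row of
Theorem~\ref{thm:bounds} covers every $N\leq(1-\epsilon)p^{2}$. Only finitely many pairs of
$\mathcal{S}$ remain, and each has finite class by Hopkins' theorem~\cite{Hopkins}.

Conversely, suppose that the classes on $\mathcal{S}$ are at most $k$, where $k\geq 3$. Consider
a pair in $\mathcal{S}$ with $N>(1-\frac{1}{4k})p^{2}$. Let $e\geq 0$ be least such that
$N\geq(p-1)(p-1-e)$. If $e\geq 1$ then $N<p(p-e)$, so $2ke<p/2$. If $p>k$, the third or fourth
row of Theorem~\ref{thm:bounds} would therefore give a class greater than $k$. Hence $p\leq k$.
By the last statement of that theorem there are only finitely many such pairs.
\end{proof}

\begin{Cor}
   \label{linear}
   As $n\to\infty$,
   \[\nil(\SU(n))\geq(2-o(1))n,\qquad\nil(\Sp(n))\geq(4-o(1))n.\]
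\end{Cor}

\begin{proof}
Apply the fourth row of Theorem~\ref{thm:bounds} to the largest prime $p\leq\sqrt{N}+1$. By the
prime number theorem, $(p-1)^{2}=(1-o(1))N$.
\end{proof}

\section{Scope of the methods}
\label{sec:scope}

\subsection{Small primes}
The condition $p\geq 5$ for $\Sp(n)$ cannot be dropped from Theorem~\ref{thm:bounds}. The group
$\Sp(2)$ is homotopy commutative at $3$ by~\cite{McGibbon}, although $N=(p-1)^{2}$ in this case.
In contrast, the theorem gives $\nil_{3}(\SU(4))\geq 9$. We have not shown that the classes of
$\Sp(n)$ are unbounded at $2$ or at $3$. For $\SU(n)$ at $2$, Proposition~\ref{two} gives
unboundedness but not a limit.

\subsection{Exact values}
For $N$ near $(1-\epsilon)p^{2}$ and $p$ large, our lower bound has order $\epsilon^{-1}$ and our
upper bound has order $\epsilon^{-2}$. We do not know the true order. For $N\geq(p-1)^{2}$ we have
no explicit upper bound, so we do not know whether the growth in Corollary~\ref{linear} is exactly
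linear.

\subsection{Symmetric spaces}
Let $2m\leq n$. The loop map
\[\Omega\bigl(U(n)/(U(m)\times U(n-m))\bigr)\longrightarrow U(m)\]
has a right homotopy inverse, as in the type $AIII$ case of~\cite{KOT}. So it induces surjections on
the groups $[X,\ \ ]$. Consequently, all of our lower bounds for $\SU(m)$ also hold for the loop
space of this Grassmannian.

\section{Self homotopy groups}
\label{sec:self}

The \emph{self homotopy group} of $G$ is $[G,G]$, with the pointwise product.
\=Oshima~\cite{Oshima} conjectured that for a compact simple Lie group its nilpotency class is at
least the rank of $G$. Hamanaka, Kishimoto and Kono~\cite{HKK} found self homotopy groups of large
class by using groups with torsion in their homology, such as $PU(p)$. We prove a weaker bound than
the conjectured one, which nevertheless grows with the rank in every family.

\begin{Thm}
   \label{thm:self}
   Let $G=\SU(N)$, or let $G=\Sp(n)$ with $N=2n$. If $p\geq 11$ and $N\geq(p-1)^{2}$, then the
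   $p$-localization of $[G,G]$ has nilpotency class at least $p$.
\end{Thm}

\begin{proof}
Localize at $p$ and identify $[A,U(N)]$ with $K^{0}(\CP^{N-1})$. Write $\mathrm{ch}(H)=e^{x}$. By the
Adams splitting~\cite{Adams}, $H=\sum_{s\in\Z/(p-1)}y_{s}$, where
$\mathrm{ch}(y_{s})=\sum_{i\equiv s}x^{i}/i!$. If $s$ is odd then $\sigma y_{s}=y_{s}$ and $y_{s}$ has
rank zero, so $y_{s}$ lifts to $G$. The lift is unique, as $[A,G]\to[A,U(N)]$ is injective.

The maps $y_{-1}$ and $\rho$ have the same Chern character on the summand $Y$ used in the proof of
Lemma~\ref{skeleta}~(d) for $i=p-1$. So they agree there, and $f_{p-1}$ factors through
$J(y_{-1})-1$. Let $X=A^{p-1}$, $h_{i}=y_{-1}\circ\mathrm{pr}_{i}$ and $h=h_{1}\cdots h_{p-1}$. The
classes $\tau_{i}=J(h_{i})-1$ have square zero. Hence
\[\Theta=(J(h)-1)^{p-1}=(p-1)!\,\tau_{1}\cdots\tau_{p-1},\]
and this is nonzero by Proposition~\ref{essential}. Define
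\[\ell\colon K^{0}(\CP^{N-1})\longrightarrow\pi^{0}(X),\qquad
   \ell(g)=\Tr\bigl((h-1)^{p-1}\cdot g\bigr).\]

We claim that $\ell(y_{s})\neq 0$ for some odd $s\neq-1$. The values of $\ell$ lie in the reduced
part of $\pi^{0}(X)$, which is a finite $p$-group. So by continuity, the formula
$\ell(H^{\lambda})=\lambda^{N}(\lambda-1)^{-1}\Theta$ of Proposition~\ref{traceformula} holds for
$p$-adic integers $\lambda\not\equiv 1$. Take $\lambda\neq\pm 1$ with $\lambda^{p-1}=1$. Then
$H^{\lambda}=\sum_{s}\lambda^{s}y_{s}$. Applying $\ell$ to $\frac{1}{2}(H^{\lambda}-H^{-\lambda})$ gives
\[\sum_{s\ \mathrm{odd}}\lambda^{s}\ell(y_{s})=\frac{\lambda^{N'}}{\lambda^{2}-1}\,\Theta,\]
where $N'$ is whichever of $N$ and $N+1$ is odd. If the claim failed, then
$\lambda^{N'+1}/(\lambda^{2}-1)$ would be independent of $\lambda$ modulo $p$. Multiplying its values
at $\lambda$ and $\lambda^{-1}$, we would find that $\lambda^{2}+\lambda^{-2}$ is constant on
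$\F_{p}\setminus\{0,\pm 1\}$. But this function takes each value at most four times, and $p-3>4$.
This proves the claim. Fix such an $s$.

By~\cite{MNT}, $G$ is a product of spaces which sort its cohomology generators by degree modulo
$q$. Let $\phi\colon G\to G$ be the projection onto the factor for the degrees congruent to $-1$,
followed by the inclusion of that factor. Then $\phi\circ y_{-1}=y_{-1}$ and $\phi\circ y_{s}=0$.
Indeed, these equations hold rationally and $[A,G]$ is torsion free. Let $\phi'\in[G,G]$ be defined
by $\phi\cdot\phi'=\mathrm{id}$. Let
\[\mu=h\cdot y_{s}\colon A^{p}=X\times A\longrightarrow G\]
be the pointwise product. On the wedge of the $p$ axes of $A^{p}$, the map $\phi\circ\mu$ agrees with
$h$ and $\phi'\circ\mu$ agrees with $y_{s}$.

Let $F^{a}\subset[A^{p},G]$ consist of the maps which are null on the subspace of points with fewer than
$a$ coordinates away from the base point. Since $A$ is a suspension, $[F^{a},F^{b}]\subset F^{a+b}$;
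see~\cite[Chapter X]{Whitehead}. Also, $F^{1}$ is the whole group and $F^{p+1}$ is trivial. So a
$p$-fold commutator depends only on the restrictions of its entries to the wedge. It follows that
$\mu^{\ast}$ takes the $p$-fold commutator $[\phi,[\phi,\ldots,[\phi,\phi']\ldots]]$ to
$[h,[h,\ldots,[h,y_{s}]\ldots]]$. The latter has trace $\ell(y_{s})\neq 0$, so the former is nontrivial.
\end{proof}

\begin{Cor}
   \label{selfgrowth}
   If $G$ is a compact connected simple Lie group of rank $r$, then $[G,G]$ has nilpotency class at
   least $(1-o(1))\sqrt{r}$ as $r\to\infty$.
\end{Cor}

\begin{proof}
For large $r$ the universal cover of $G$ is one of the groups of Section~\ref{sec:cases}, with
$N\geq r$. The order of $\pi_{1}(G)$ divides $N$ or $4$. The three largest primes not exceeding
$\sqrt{N}+1$ are all $(1-o(1))\sqrt{N}$, so one of them, say $p$, does not divide this order. At $p$ we
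may replace $G$ by its universal cover.

Theorem~\ref{thm:self} now applies to $\SU(n)$ and $\Sp(n)$, and so also to $\Spin(2n+1)$. Let
$\iota\colon\Spin(2n+1)\to\Spin(2n+2)$ be the inclusion, and let $\kappa$ be its $p$-local left inverse
from Section~\ref{spin}. Then $f\mapsto\iota\circ f\circ\kappa$ is an injective homomorphism of
localized self homotopy groups, which settles the remaining case.
\end{proof}

\end{document}
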